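\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{sectsty}
\allsectionsfont{\sffamily\mdseries\upshape}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\e}{\epsilon}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\whth}{\widehat{\theta}}

\title{A one-step proof of the strong converse bound \\ for multiple hypothesis testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lower bounds on minimax risk are commonly derived from lower bounds on the
error probability of a multiple hypothesis test. Venkataramanan and Johnson
bounded this probability in terms of R\'enyi divergences, by way of an auxiliary
binary test. Baraud later gave a shorter argument, based on the maximum
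likelihood decoder and Jensen's inequality. We prove the
Venkataramanan--Johnson bound, in full generality and with its exact constant,
from a single pointwise estimate that needs only the monotonicity of
$x\mapsto x^\lambda$. The proof uses no auxiliary test, optimal decoder,
convexity or calculus. Scaling the same estimate recovers the known sharp
constant.
\end{abstract}

\section{Introduction} \label{sec:intro}

To judge an estimator, one needs to know how well any estimator could do with
the same data. Statisticians express such a limit as a lower bound on the
minimax risk. Information theorists call it a converse. In both fields, the
central step is usually to show that many hypotheses cannot be told apart
reliably.

We recall the standard reduction \cite[Chapter 2]{tsybakov}. An unknown
$\theta\in\FF$ is to be estimated from data $\vc{Y}\sim P_\theta$. The loss is
$w(d(\theta,\whth))$, where $d$ is a distance and $w$ is non-negative and
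non-decreasing. Choose a packing set $\{\theta_1,\ldots,\theta_M\}\subseteq\FF$
with pairwise distances at least $2\delta$, and regard its elements as
codewords. Rounding an estimator $\whth$ to the nearest codeword gives a
decoder, which can err only if $\whth$ is at least $\delta$ from the true
codeword. Hence
\[
\sup_{\theta\in\FF}\ \mathbb{E}\big[w(d(\theta,\whth))\big]\ \geq\ w(\delta)\,\e_M,
\]
where $\e_M$ is the error probability of the decoder, averaged over the
codewords.

In typical applications, Fano's inequality keeps $\e_M$ away from $0$.
Venkataramanan and Johnson \cite[Theorem 1]{vj} gave a bound in terms of R\'enyi
divergences that often forces $\e_M\to1$ (a strong converse), and used it in
density estimation, active learning and compressed sensing. The simplest earlier
proof of their theorem that we know is due to Baraud \cite{baraud}. It is a
chain of three estimates, one of which is Jensen's inequality. We show that one
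estimate suffices, and that it can be checked by comparing the factors of a
product.

Section \ref{sec:main} contains the theorem and its complete proof. In Section
\ref{subsec:related} we compare this proof with earlier ones and identify what
it takes from them. In Section \ref{sec:sharp}, which is not needed for the
theorem, we apply the same calculation to sharpen the constant.

\section{Direct bound on the average error probability} \label{sec:main}

Write $P_i$ for the law of $\vc{Y}$ given the codeword $\theta_i$, on an
arbitrary measurable space $\YY$. A decoder, possibly randomized, outputs $i$
with probability $\varphi_i(\vc{y})$ on observing $\vc{y}$. Thus the $\varphi_i$
are non-negative measurable functions, and
\begin{equation} \label{eq:decoder}
\sum_{i=1}^M\varphi_i=1,
\qquad
1-\e_M=\frac1M\sum_{i=1}^M\int_\YY\varphi_i\,dP_i .
\end{equation}
For $P\ll Q$ and $\lambda>0$, the R\'enyi divergence of order $1+\lambda$ is
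\[
D_{1+\lambda}(P\|Q):=\frac1\lambda\log\int_\YY\left(\frac{dP}{dQ}\right)^{1+\lambda}dQ,
\]
where the value $+\infty$ is allowed.

\begin{thm}[Venkataramanan and Johnson \cite{vj}] \label{thm:main}
Let $Q$ be a probability measure on $\YY$ that dominates $P_1,\ldots,P_M$, and
let $\lambda>0$. Then every decoder satisfies
\begin{equation} \label{eq:main}
\e_M\ \geq\ 1-\frac{1+\lambda}{(\lambda M)^{\frac{\lambda}{1+\lambda}}}
\left[\frac1M\sum_{i=1}^M\exp\big(\lambda D_{1+\lambda}(P_i\|Q)\big)\right]^{\frac1{1+\lambda}} .
\end{equation}
\end{thm}

\begin{proof}
Put $L_i:=dP_i/dQ$ and $s:=M(1-\e_M)$. For any $\gamma\geq0$,
\begin{equation} \label{eq:key}
\gamma^\lambda(s-\gamma)
\ \stackrel{(a)}{=}\ \sum_{i=1}^M\int_\YY\varphi_i\cdot\gamma^\lambda\cdot(L_i-\gamma)\,dQ
\ \stackrel{(b)}{\leq}\ \sum_{i=1}^M\int_\YY L_i^{1+\lambda}\,dQ .
\end{equation}
Equality $(a)$ is \eqref{eq:decoder}. For $(b)$, the integrand on its left is
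non-positive where $L_i\leq\gamma$, and elsewhere its three factors are
non-negative and at most $1$, $L_i^\lambda$ and $L_i$ respectively. With
$\gamma=\lambda s/(1+\lambda)$, inequality \eqref{eq:key} reads
\[
\lambda^\lambda\left(\frac{M(1-\e_M)}{1+\lambda}\right)^{1+\lambda}
\ \leq\ \sum_{i=1}^M\exp\big(\lambda D_{1+\lambda}(P_i\|Q)\big),
\]
and solving for $\e_M$ gives \eqref{eq:main}.
\end{proof}

\begin{rem}
No case needs separate treatment. The integrals in the middle of \eqref{eq:key}
are finite because $\int L_i\,dQ=1$, and the right-hand side may be infinite.
We never divide by $s$, $\gamma$ or $L_i$, so any of these may vanish. The value
of $\gamma$ is simply substituted, and we do not need to know that it is the
best one.
\end{rem}

\begin{rem}
Convexity plays no part in \eqref{eq:key}. For any non-decreasing
$g:[0,\infty)\to[0,\infty)$, the same comparison of factors gives
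\[
g(\gamma)\,(s-\gamma)\ \leq\ \sum_{i=1}^M\int_\YY L_i\,g(L_i)\,dQ,
\]
although $x\mapsto xg(x)$ need be neither convex nor continuous.
\end{rem}

\subsection{Related work} \label{subsec:related}

The proof in \cite{vj} follows the meta-converse of Polyanskiy, Poor and Verd\'u
\cite{ppv}. It turns the decoder into a binary test between two joint laws of
$(\theta,\vc{Y})$, computes both error probabilities of that test, and applies a
Neyman--Pearson type lemma. This leaves a tail probability of the likelihood
ratio, which is bounded by Markov's inequality before the threshold $\gamma$ is
optimized. We take the threshold from that argument, and the inequality between
the two ends of \eqref{eq:key} is, after rearrangement, the last intermediate
bound in \cite{vj}. Our observation is that this bound can be read directly from
\eqref{eq:decoder}, so that the joint laws, the test, the lemma and the tail
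probability can all be dropped. The use of likelihood ratio thresholds in
converse proofs is much older; see Wolfowitz \cite{wolfowitz} and Verd\'u and
Han \cite{verduhan}.

Baraud \cite{baraud} avoids thresholds. In our notation, his proof is the chain
\[
s^{1+\lambda}
\ \leq\ \left(\int_\YY\max_iL_i\,dQ\right)^{1+\lambda}
\ \leq\ \int_\YY\max_iL_i^{1+\lambda}\,dQ
\ \leq\ \sum_{i=1}^M\int_\YY L_i^{1+\lambda}\,dQ .
\]
The three steps are a comparison with the maximum likelihood decoder, Jensen's
inequality, and the replacement of a maximum by a sum. The result is
\eqref{eq:main} without the factor
$C(\lambda):=(1+\lambda)\lambda^{-\lambda/(1+\lambda)}$, and Theorem
\ref{thm:main} follows because $C(\lambda)\geq1$. One can avoid the maximum by
applying H\"older's inequality to \eqref{eq:decoder}, but that too rests on
convexity. These arguments already take only a few lines, so we save little in
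length. The saving is in what the proof relies on: \eqref{eq:key} contains one
estimate, and justifying it requires no classical inequality.

Bounds of this form without $C(\lambda)$ go back to Arimoto \cite{arimoto} in
channel coding. Polyanskiy and Verd\'u \cite{pv} rederived Arimoto's converse
from the data processing inequality for R\'enyi divergence. In statistics,
Guntuboyina \cite[Section II]{guntuboyina} obtained it as a special case of an
$f$-divergence inequality first proved by Gushchin \cite{gushchin}. For more
general losses and priors, see Gerchinovitz, M\'enard and Stoltz \cite{gms} and
the recent paper of Esposito \cite{esposito}. Each of these treatments uses
convexity, either directly or through data processing.

\section{Application to sharpening the constant} \label{sec:sharp}

The factor $C(\lambda)$ is not a cost of using identity $(a)$. Step $(b)$ has
room for a constant, and if we keep that constant then it cancels without being
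evaluated. This gives the form of the bound in \cite{baraud,guntuboyina}.

\begin{prop} \label{prop:sharp}
Under the hypotheses of Theorem \ref{thm:main},
\begin{equation} \label{eq:sharp}
\e_M\ \geq\ 1-\frac{1}{M^{\frac{\lambda}{1+\lambda}}}
\left[\frac1M\sum_{i=1}^M\exp\big(\lambda D_{1+\lambda}(P_i\|Q)\big)\right]^{\frac1{1+\lambda}} .
\end{equation}
\end{prop}

\begin{proof}
The continuous function $u^\lambda(1-u)$ on $[0,\infty)$ is positive exactly on
$(0,1)$, so it attains a maximum $c>0$ at some point $u_0$. Putting $u=\gamma/x$
shows that
\begin{equation} \label{eq:scalar}
\gamma^\lambda(x-\gamma)\ \leq\ c\,x^{1+\lambda}
\end{equation}
for all $\gamma\geq0$ and $x>0$, and this is also clear for $x=0$. Take
$\gamma=u_0s$ in identity $(a)$ of \eqref{eq:key}. By \eqref{eq:scalar} and
$0\leq\varphi_i\leq1$,
\[
c\,s^{1+\lambda}
\ =\ \gamma^\lambda(s-\gamma)
\ =\ \sum_{i=1}^M\int_\YY\varphi_i\,\gamma^\lambda(L_i-\gamma)\,dQ
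\ \leq\ c\sum_{i=1}^M\int_\YY L_i^{1+\lambda}\,dQ .
\]
Cancelling $c$ and solving for $\e_M$ gives \eqref{eq:sharp}.
\end{proof}

\begin{rem}
The constant in \eqref{eq:sharp} cannot be lowered for any $M$ or $\lambda$. Let
$P_i$ be the point mass at $i$, and let $Q$ be uniform on $\{1,\ldots,M\}$. Then
$D_{1+\lambda}(P_i\|Q)=\log M$, and both sides of \eqref{eq:sharp} vanish for
the decoder that outputs its observation.
\end{rem}

\begin{rem}
Unlike the proof of Theorem \ref{thm:main}, this argument does use convexity
implicitly, since it writes a power as an envelope of affine functions. That
device is the quasilinearization of Beckenbach and Bellman \cite{bb}. Inequality
\eqref{eq:scalar} is a form of Young's inequality, and Canonne, Kamath and
Steinke \cite{cks} use it to convert R\'enyi divergence bounds into differential
privacy guarantees.
\end{rem}

\end{document}
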